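\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Set}{\mathsf{Set}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cosk}{cosk}

\title[Congruences as models of homotopy types]{Congruences as models of homotopy types:\\ failure of distributivity and the classification of nets}
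\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18E08, 18E13, 18N50, 55P15, 08B10, 20N05}
\keywords{Congruence distributivity; $3^n$-Lemma; homotopy $n$-type; exact, Mal'tsev, semi-abelian category; net; Reidemeister condition; cohomology.}

\begin{document}

\begin{abstract}
In an exact Mal'tsev category, $n$ congruences on an object generate a $3^n$-diagram precisely when they are distributive. We show that an arbitrary family of congruences encodes a homotopy type. For $n\geq 2$, objects equipped with $n$ congruences have the same homotopy theory as simplicial objects without homotopy above degree $n-2$. Up to weak equivalence all proper subfamilies may be taken distributive, and then the homotopy groups are the quotients which measure the failure of the distributive laws. In particular, groups with $m+1$ normal subgroups, subject to no axioms, model all pointed connected homotopy $m$-types.

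Under a cube completion condition the equivalence extends to all Barr exact categories. For sets we sharpen it to a classification up to isomorphism: homotopy $m$-types correspond bijectively to isomorphism classes of sets with $m+3$ equivalence relations satisfying three conditions on meets and composites. This extends to all dimensions the classical theorems which recover a group from a net or from the generalised associativity equation.
\end{abstract}

\maketitle

\section{Overview}
Three normal subgroups $K_0$, $K_1$, $K_2$ of a group need not satisfy the distributive law: the quotient
\begin{equation}\label{Eq Three}
\frac{K_0\wedge (K_1\vee K_2)}{(K_0\wedge K_1)\vee (K_0\wedge K_2)}
\end{equation}
may be non-trivial. Simeu and Van der Linden showed in~\cite{SVdL} that failures of this kind are the only obstacle to the construction of non-abelian Yoneda extensions. By their \emph{$3^n$-Lemma}, equivalence relations $R_0$, \dots, $R_{n-1}$ on an object $X$ of an exact Mal'tsev category generate a $3^n$-diagram, or equivalently an $n$-cubic extension, if and only if they are distributive. This raises the question of what the obstacle itself is.
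\begin{quote}
\emph{In which ways can a finite family of congruences fail to be distributive,\\ and how are those failures classified?}
\end{quote}

We prove that they are classified by homotopy types. With a tuple $\R=(X;R_0,\dots,R_{n-1})$ we associate a simplicial object $N\R$, its \emph{nerve}, and we obtain three results.

The first is Theorem~\ref{Theorem Equivalence}: in an exact Mal'tsev category, the nerve is an equivalence of homotopy theories
\[
\{\text{objects with $n$ congruences}\}\;\simeq\;\{\text{homotopy $(n-2)$-types}\}.
\]
The same holds in every Barr exact category for the tuples in which corners of cubes can be completed (Figure~\ref{Figure Corner}). Moreover, each such tuple is weakly equivalent to an \emph{almost distributive} one, whose proper subtuples are all distributive. For instance, a pointed connected $m$-type may be described as a group with $m+1$ normal subgroups, and an $m$-truncated simplicial commutative ring as a ring with $m+2$ ideals. The familiar algebraic models of $m$-types, such as $\mathrm{cat}^{m-1}$-groups and crossed cubes, carry operations which satisfy commutator identities. Here there are neither extra operations nor identities.

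The second is Theorem~\ref{Theorem Defects}, which reads off the homotopy groups of an almost distributive tuple from meets and joins. In terms of normal subobjects it says that
\[
\pi_k(N\R)\cong\frac{K_0\wedge\dots\wedge K_{k-1}\wedge (K_k\vee\dots\vee K_{n-1})}{\bigvee_{j\geq k}(K_0\wedge\dots\wedge K_{k-1}\wedge K_j)}
\qquad\text{for $1\leq k\leq n-2$.}
\]
Thus weak equivalences can be described without simplicial objects. The $3^n$-Lemma concerns the case where all these groups vanish. At the next level, the cohomology group $H^n(G,A)$ classifies those tuples of normal subgroups for which only the last of them may be non-trivial (Corollary~\ref{Corollary Cohomology}).

The third result, for the category of sets, dispenses with weak equivalences altogether (Theorems~\ref{Theorem Nets} and~\ref{Theorem Frames}). For each $m\geq 0$, \emph{homotopy $m$-types are in bijection with isomorphism classes of sets with $m+3$ equivalence relations such that}
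\begin{enumerate}
\item[(F1)] \emph{any $m+2$ of them generate a distributive lattice of permuting equivalence relations;}
\item[(F2)] \emph{the meet of any $m+1$ of them is the equality relation;}
\item[(F3)] \emph{for $1\leq k\leq m$, the meet of any $k$ of them is contained in the join of the others.}
\end{enumerate}
These conditions mention no multiplication, associativity law or cocycle. Nevertheless such a structure is determined by a Postnikov tower of height $m$, and every such tower occurs.

Section~\ref{Section Introduction} fixes the terminology and discusses earlier work. The first two results are proved in Section~\ref{Section Exact}, and the third in Section~\ref{Section Nets}. Section~\ref{Section Semiabelian} treats the pointed case, and Section~\ref{Section Final} comments on the limits of the results.

\section{Introduction}\label{Section Introduction}
Throughout, $\X$ is a finitely complete Barr exact category, so that equivalence relations and congruences are the same. We write $n=\{0,\dots,n-1\}$ and $[k]=\{0,\dots,k\}$.

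\subsection{Distributive tuples}\label{Subsection Distributive}
An \defn{$n$-tuple} $\R=(X;R_0,\dots,R_{n-1})$ is an object of $\X$ with $n$ equivalence relations on it. A morphism of $n$-tuples is a morphism $X\to X'$ which maps $R_i$ into $R'_i$ for each $i$. A \defn{subtuple} is obtained by omitting some of the relations. For $I\subseteq n$ we put
\[
M_I=\bigwedge_{i\in I}R_i\qquad\text{and}\qquad J_I=\bigvee_{i\in I}R_i,
\]
so that $M_\emptyset=X\times X$ and $J_\emptyset$ is the equality relation $\Delta_X$. We only take joins of pairwise permuting equivalence relations, and these are computed as composites.

We call a tuple \defn{distributive} when its members belong to a set of equivalence relations on $X$ which is closed under meets and composites, and is a distributive lattice for those operations. The relations in such a set necessarily permute. A tuple is \defn{almost distributive} when all its proper subtuples are distributive.

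In an exact Mal'tsev category all equivalence relations on $X$ permute, and they form a modular lattice~\cite{CKP}. By a theorem of J\'onsson~\cite{Jonsson}, elements $R_i$ of a modular lattice generate a distributive sublattice if and only if
\begin{equation}\label{Eq Jonsson}
M_I\wedge J_H=\bigvee_{j\in H}M_{I\cup\{j\}}
\end{equation}
for all disjoint non-empty finite sets of indices $I$ and $H$. These equations are among the distributive laws imposed in~\cite{SVdL}, so our notion of distributivity agrees with the one used there. By~\cite[Section~3]{SVdL}, it holds if and only if the cube of quotients $X/J_I$ is an $n$-cubic extension, if and only if taking iterated kernel pairs of this cube produces a $3^n$-diagram.

\subsection{Homotopy types in an exact category}
Let $Y$ be a simplicial object in $\X$. For a finite simplicial set $A$, the object $Y(A)$ of maps from $A$ to $Y$ is a finite limit. One says that $Y$ is \defn{Kan} when all restrictions $Y_k\to Y(\Lambda^k_j)$ to horns are regular epimorphisms. The usual constructions then make sense in $\X$. The object $\pi_0Y$ is the quotient of $Y_0$ by the image of $Y_1\to Y_0\times Y_0$. For $k\geq 1$, the object $\pi_kY$ is the quotient of $Y(\Delta^k/\partial\Delta^k)$ by the relation of based homotopy. It is a group object over $Y_0$, and in $\Set$ its fibre over $y$ is $\pi_k(Y,y)$.

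A morphism $Y\to Y'$ of Kan simplicial objects is a \defn{weak equivalence} when $\pi_0Y\to\pi_0Y'$ and all $\pi_kY\to Y_0\times_{Y'_0}\pi_kY'$ for $k\geq1$ are isomorphisms. An \defn{$m$-type} is a Kan simplicial object such that $\pi_kY\to Y_0$ is an isomorphism for $k>m$. In a variety of algebras these are the ordinary notions, applied to the underlying simplicial sets.

Two functors going in opposite directions between categories with weak equivalences form an \defn{equivalence of homotopy theories} when they preserve weak equivalences and both composites are joined to the identity by zigzags of natural weak equivalences. They then induce an equivalence of the homotopy categories, and also of the simplicial localisations~\cite{DK}.

We use the homotopy theory of simplicial sets as presented in~\cite{GJ,May}. In particular, if $A\subseteq A'$ are both weakly contractible and $Y$ is a Kan complex, then any map $A\to Y$ extends to $A'$, and any two extensions are homotopic relative to~$A$. We write $\Delta(W)$ for the simplex whose vertices are the elements of a finite totally ordered set $W$.

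\subsection{Reduction to sets}\label{Subsection Sets}
A functor is \defn{regular} when it preserves finite limits and regular epimorphisms. Between exact categories it then preserves images, composites of relations and quotients of equivalence relations. By Barr's embedding theorem~\cite{Barr}, the regular functors from a small exact category to $\Set$ jointly reflect isomorphisms. Hence they jointly reflect regular epimorphisms and inclusions between subobjects.

Each countable diagram in $\X$ lies in a small full subcategory closed under finite limits and quotients of equivalence relations. Consequently, an implication between properties expressed in the above terms holds in $\X$ as soon as it holds in $\Set$. This applies to being Kan, being an $m$-type and being a weak equivalence. It also applies to distributivity, which amounts to a set of inclusions between relations built from the $R_i$ by meets and composites. Whenever we argue with elements, we appeal to this principle.

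\subsection{Three equivalence relations}\label{Subsection Three}
Any loop $Q$ gives rise to three equivalence relations on $Q\times Q$: the kernel pairs of the two projections and of the multiplication. They permute, and any two of them are complementary. A set with three such relations is classically called a \emph{$3$-net} or a \emph{$3$-web}. By a theorem going back to Reidemeister~\cite{Reidemeister}, a non-empty one comes from a group if and only if any seven points related as in Figure~\ref{Figure Corner} can be completed by an eighth. The group is then unique up to isomorphism. A related theorem of Acz\'el, Belousov and Hossz\'u~\cite{ABH} says that four quasigroups satisfying $A(B(x,y),z)=C(x,D(y,z))$ are isotopic to a single group.

\begin{figure}
$\xymatrix@!0@=2.8em{& \cdot \ar@{.}[rr] \ar@{-}[dd]|\hole && y \ar@{.}[dd]\\
\cdot \ar@{-}[ru] \ar@{-}[rr] \ar@{-}[dd]_-{R_2} && \cdot \ar@{.}[ru] \ar@{-}[dd]\\
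& \cdot \ar@{-}[rr]|\hole && \cdot\\
\cdot \ar@{-}[ru]_-{R_1} \ar@{-}[rr]_-{R_0} && \cdot \ar@{-}[ru]}$
\caption{A corner and its completion $y$: parallel edges belong to the same equivalence relation.}\label{Figure Corner}
\end{figure}

The net of a group $G$ is the set of $2$-simplices of the nerve of $G$, equipped with the kernel pairs of the three face maps. This observation guides our constructions, and the two classical theorems reappear in Section~\ref{Section Nets} as the case of connected $1$-types.

\subsection{Related work}
Connected homotopy types with finitely many non-trivial homotopy groups are modelled by Loday's $\mathrm{cat}^n$-groups~\cite{Loday,BCD}, by crossed $n$-cubes~\cite{ES,Porter} and by hypercrossed complexes~\cite{CC}. In the non-connected case, Cegarra, Heredia and Remedios~\cite{CHR} model $2$-types by double groupoids with a filling condition, and Blanc and Paoli~\cite{BP} represent $n$-types by certain $n$-fold groupoids. We borrow from these articles the use of the diagonal of a multiple nerve, of kernels of face maps and of ordinal sums. Normal subgroups occur there as a particularly simple source of crossed cubes. What we show is that, after raising the dimension by two, these simple examples already carry the whole homotopy theory. Our completion condition is a higher-dimensional form of the filling condition of~\cite{CHR}. It also resembles the corner completion axiom of parallelepiped structures~\cite{HK} and nilspaces, which Bihlmaier and Ruoff relate to Kan complexes in~\cite{BR}.

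There are several precedents for a homological reading of distributivity. For subspaces of a vector space whose proper subfamilies are distributive, distributivity is equivalent to the exactness of certain complexes~\cite[Chapter~1]{PP}. Everaert, Goedecke and Van der Linden~\cite{EGoeVdL} express both the Kan property and the asphericity of a simplicial object through cubic extensions. Closest to Theorem~\ref{Theorem Defects} is the work of Ellis and Mikhailov~\cite{EM}. They associate with $n$ normal subgroups a homotopy colimit of classifying spaces, and compute its $\pi_n$ and $\pi_{n+1}$ under a distributivity hypothesis on proper subfamilies. For $n=3$ they also identify its $\pi_2$ with the lattice dual of~\eqref{Eq Three}. Finally, higher-dimensional analogues of the recovery of a group from a configuration appear in model theory as the polygroupoids of Goodrick, Kim and Kolesnikov~\cite{GKK}. We are not aware of an earlier classification of homotopy types by families of congruences.

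\section{Homotopy types of tuples in exact categories}\label{Section Exact}
We construct the nerve, prove that it is an equivalence, and then compute its homotopy groups. All tuples have at least one member.

\begin{definition}[Grid, nerve]
A \defn{box} is a product $S=S_0\times\dots\times S_{n-1}$ of non-empty finite sets. An \defn{$S$-grid} in an $n$-tuple $\R$ is a function $g\colon S\to X$ such that $g(a)\,R_i\,g(b)$ whenever $a$ and $b$ differ only in the $i$-th coordinate. In a general $\X$, this describes a subobject of $X^S$ defined by a finite limit. Grids are stable under precomposition with products of functions.

The \defn{nerve} $N\R$ is the simplicial object whose $k$-simplices are the $[k]^n$-grids. An operator $\alpha\colon[l]\to[k]$ acts by precomposition with $\alpha\times\dots\times\alpha$.
\end{definition}

Thus $(N\R)_0=X$, and $(N\R)_1$ is the parallelistic $n$-fold equivalence relation $\square_{i\in n}R_i$ of~\cite{RVdL,SVdL}. Up to natural isomorphism the nerve is independent of the order of the relations. For $n=1$ it is the usual nerve of an equivalence relation, which is a $0$-type.

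\begin{definition}[Corner, Kan tuple]
For $\emptyset\neq I\subseteq n$, let $\Cub_I(\R)$ be the object of $\{0,1\}^I$-grids in the subtuple $(R_i)_{i\in I}$. An \defn{$I$-corner} is a function on $\{0,1\}^I\setminus\{(1,\dots,1)\}$ which satisfies the grid condition wherever it is defined. The $I$-corners form an object $\Cor_I(\R)$. The tuple $\R$ is \defn{Kan} when each restriction $\Cub_I(\R)\to\Cor_I(\R)$ is a regular epimorphism.
\end{definition}

For $|I|=2$ the condition says that two relations permute, and for $|I|=3$ it is pictured in Figure~\ref{Figure Corner}. In the cases which interest us most it holds automatically.

\begin{proposition}\label{Proposition Automatic}
An $n$-tuple $\R$ is Kan in each of the following situations:
\begin{enumerate}
\item $\X$ is a Mal'tsev category;
\item $\R$ is distributive;
\item $n\geq 3$, the tuple $\R$ is almost distributive, and $M=R_0\wedge\dots\wedge R_{n-3}$ satisfies
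\begin{equation}\label{Eq Top}
M\wedge(R_{n-2}\circ R_{n-1})=(M\wedge R_{n-2})\circ(M\wedge R_{n-1}).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We use induction on $|I|$, for all tuples at once. When $I=\{i\}$, the restriction is the split epimorphism $R_i\to X$. Otherwise choose $i\in I$ and put $H=I\setminus\{i\}$. Let $\mathcal S$ be the tuple on the object $R_i\leq X\times X$ given by the restrictions of the relations $R_j\times R_j$. The first projection $\mathcal S\to\R$ is split by the diagonal, so we find a square
\[
\xymatrix{\Cub_H(\mathcal S)\ar@{->>}[r]\ar@<.5ex>[d] & \Cor_H(\mathcal S)\ar@<.5ex>[d]\\
\Cub_H(\R)\ar@{->>}[r]\ar@<.5ex>[u] & \Cor_H(\R)\ar@<.5ex>[u]}
\]
with compatible sections, whose horizontal arrows are regular epimorphisms by induction. The morphism between their kernel pairs is split epic, so the square is a pushout. In an exact Mal'tsev category, the comparison from a pushout square of regular epimorphisms to the pullback is a regular epimorphism~\cite[Theorem~5.7]{CKP}. Here that comparison is $\Cub_I(\R)\to\Cor_I(\R)$.

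(2) Given an $I$-corner, let $x_i$ be its value at the neighbour of $(1,\dots,1)$ in direction $i$. Then $x_i\,(R_i\vee R_j)\,x_j$ for all $i$, $j\in I$, and we need a $y$ with $y\,R_i\,x_i$ for all $i\in I$. It is provided by the usual Chinese remainder argument. If $y$ solves the congruences indexed by a non-empty $H\subsetneq I$, and $j\in I\setminus H$, then $(y,x_j)$ belongs to $\bigwedge_{i\in H}(R_i\vee R_j)=M_H\circ R_j$. So the congruences indexed by $H\cup\{j\}$ have a solution too.

(3) By (2), only $I=n$ needs attention. There is a solution $y$ of all congruences except the one indexed by $n-1$, and a solution $y'$ of all except the one indexed by $n-2$. Then $(y,y')$ belongs to $M\wedge(R_{n-2}\vee R_{n-1})$. By~\eqref{Eq Top} there is a $z$ with $y\,(M\wedge R_{n-2})\,z$ and $z\,(M\wedge R_{n-1})\,y'$. This $z$ solves all $n$ congruences.
\end{proof}

\begin{lemma}\label{Lemma Extension}
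Let $\R$ be a Kan tuple in $\Set$, let $S$ be a box and $o\in S$. Let $Q$ be the union of a non-empty family of sub-boxes of $S$, each of which contains $o$. Then any function $g\colon Q\to X$ which is a grid on each of those sub-boxes extends to an $S$-grid.
\end{lemma}
\begin{proof}
For $a\in S$, write $a^i$ for the point obtained by replacing $a_i$ with $o_i$. Since the $R_i$ are equivalence relations, a function on $S$ is a grid if and only if $g(a)\,R_i\,g(a^i)$ for all $a$ and $i$. The set $Q$ is closed under $a\mapsto a^i$, and the condition holds on $Q$. We define $g(a)$ for $a\notin Q$ by induction on the size of the non-empty set $I=\{i\mid a_i\neq o_i\}$. The values already chosen on $\prod_i\{o_i,a_i\}\setminus\{a\}$ form an $I$-corner, and we let $g(a)$ be a completion of it.
\end{proof}

\begin{proposition}\label{Proposition Nerve}
The nerve of a Kan $n$-tuple $\R$ is Kan, and
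\[
\pi_0N\R=X/(R_0\vee\dots\vee R_{n-1}).
\]
If $n\geq 2$, then $N\R$ is an $(n-2)$-type.
\end{proposition}
\begin{proof}
For a subcomplex $A\subseteq\Delta^k$, a map $A\to N\R$ is a function on the union of the boxes $T^n$, where $T\subseteq [k]$ runs over the faces of $A$, which is a grid on each of them. All maximal faces of $\Lambda^k_j$ contain $j$. So Lemma~\ref{Lemma Extension} with $o=(j,\dots,j)$ fills horns.

The endpoints $g(0,\dots,0)$ and $g(1,\dots,1)$ of an edge are related by the join of the $R_i$. Conversely, any pair in $R_i$ defines an edge which depends only on the $i$-th coordinate. This determines $\pi_0$.

Now let $k\geq n\geq 2$, and consider a map $\partial\Delta^k\to N\R$. The coordinates of any point of $[k]^n$ form a proper subset of $[k]$, so the corresponding function $g$ is defined everywhere. Suppose that $a$ and $b$ differ only in the $i$-th coordinate. Choose $l\neq i$, and let $c$ be obtained from $a$ by replacing $a_i$ with $a_l$. All coordinates of $c$ occur among those of $a$, so $a$ and $c$ lie in a common box $T^n$ with $T\neq[k]$. The same holds for $b$ and $c$. Hence $g(a)\,R_i\,g(c)\,R_i\,g(b)$, and $g$ is a grid. Thus the map extends to $\Delta^k$, and $\pi_{k-1}$ is trivial at every base point.
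\end{proof}

\begin{definition}[Weak equivalence, tuple of faces]
A morphism $f$ of Kan tuples is a \defn{weak equivalence} when $Nf$ is one. For fixed $n\geq 2$, the \defn{tuple of faces} of a simplicial object $Y$ is
\[
LY=(Y_{n-1};\Eq(d_0),\dots,\Eq(d_{n-1})),
\]
where $\Eq(d_i)$ is the kernel pair of $d_i\colon Y_{n-1}\to Y_{n-2}$.
\end{definition}

We can now state our first main result.

\begin{theorem}[Congruences model homotopy types]\label{Theorem Equivalence}
Let $\X$ be an exact category and $n\geq 2$. The functors $N$ and $L$ form an equivalence of homotopy theories between the $(n-2)$-types in $\X$ and each of the following:
\begin{enumerate}
\item the Kan $n$-tuples in $\X$;
\item the almost distributive Kan $n$-tuples in $\X$.
\end{enumerate}
When $\X$ is a Mal'tsev category, the word ``Kan'' may be omitted.
\end{theorem}

The proof takes three lemmas. Given a box $S$ with totally ordered factors, let $\Sigma(S)$ be the simplex on the ordinal sum $S_0\sqcup\dots\sqcup S_{n-1}$. Let $O(S)\subseteq\Sigma(S)$ consist of the faces with at most one vertex in each $S_i$. It is the join of the discrete sets $S_i$, and it has one maximal face $\sigma_a\cong\Delta^{n-1}$ for each $a\in S$. For example, $O(\{0,1\}^3)$ is the surface of an octahedron.

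\begin{lemma}\label{Lemma Faces}
Let $Y$ be a simplicial object.
\begin{enumerate}
\item The $S$-grids in $LY$ are the maps $O(S)\to Y$.
\item If $Y$ is Kan, then $LY$ is an almost distributive Kan tuple. For $\emptyset\neq I\subseteq n$, two simplices are related by $J_{n\setminus I}$ if and only if they agree on the face $\Delta(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A map $O(S)\to Y$ restricts to a grid on the faces $\sigma_a$. Conversely, let $g$ be a grid. The intersection $\sigma_a\cap\sigma_b$ is the face indexed by $\{i\mid a_i=b_i\}$. We may pass from $a$ to $b$ by changing the other coordinates one at a time, and no such step alters the restriction to this face. So the simplices $g(a)$ glue.

(2) Put $S_i=\{0,1\}$ for $i\in I$ and $S_i=\{0\}$ otherwise. As in (1), an $I$-corner glues to a map on the union $C$ of the $\sigma_a$ at which it is defined: we pass from $a$ to $b$ through their coordinatewise minimum, which avoids the missing point. The complex $C$ is the union of the subcomplexes $C_i$, for $i\in I$, obtained from $O(S)$ by deleting the vertex $1\in S_i$. Any intersection of one or more $C_i$ is a join with a one-point factor, so it is contractible. Hence $C$ is weakly contractible, and the map extends to $\Sigma(S)$. Its restriction to $O(S)$ completes the corner.

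Next fix $v\in n$. The subcomplexes $A\subseteq\Delta^{n-1}$ which are cones with apex $v$ are closed under unions and intersections. Let $\theta_A$ be the relation of agreeing on $A$. Then
\[
\theta_A\wedge\theta_{A'}=\theta_{A\cup A'}\qquad\text{and}\qquad\theta_A\circ\theta_{A'}=\theta_{A\cap A'}.
\]
Indeed, if $y$ and $y'$ agree on $A\cap A'$, then $y|_A$ and $y'|_{A'}$ glue to a map on the cone $A\cup A'$, which extends to $\Delta^{n-1}$; the other inclusions are clear. So the $\theta_A$ form a distributive lattice under meets and composites. It contains $\Eq(d_i)$ for all $i\neq v$, which proves that $LY$ is almost distributive. Taking $v\in I$ and intersecting the faces opposite to the vertices outside $I$ gives the last claim.
\end{proof}

The edgewise subdivision $\sd Y$ has $(\sd Y)_k=Y(\Sigma([k]^n))=Y_{n(k+1)-1}$. Restriction to the first summand $[k]$ and restriction to $O([k]^n)$ define natural morphisms
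\[
\xymatrix{Y & \sd Y\ar[l]_-{u}\ar[r]^-{v} & NLY.}
\]

\begin{lemma}\label{Lemma Subdivision}
If $Y$ is an $(n-2)$-type, then so is $\sd Y$, and both $u$ and $v$ are weak equivalences.
\end{lemma}
\begin{proof}
We show that in $\Set$ both maps are trivial Kan fibrations. Fix $k\geq0$. For a subcomplex $A\subseteq\Delta^k$, let $F(A)\subseteq\Sigma([k]^n)$ be the union of the $\Sigma(T^n)$ over the faces $T$ of $A$. It consists of the faces whose vertices project to a face of $A$. So $F$ preserves unions and intersections, and maps $A\to\sd Y$ are maps $F(A)\to Y$. Let $G(A)$ be the intersection of $F(A)$ with the first summand $\Delta^k$ in the case of $u$, and with $O([k]^n)$ in the case of $v$. The lifting property for $\partial\Delta^k\subseteq\Delta^k$ says that maps to $Y$ extend along
\begin{equation}\label{Eq Inclusion}
G(\Delta^k)\cup F(\partial\Delta^k)\subseteq F(\Delta^k).
\end{equation}

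Call an inclusion a \emph{$Y$-equivalence} when the Kan fibration it induces on mapping spaces $\Map(-,Y)$ is trivial. If $A$ is a single face $\Delta(T)$, then $G(A)\subseteq F(A)$ is a $Y$-equivalence. In the case of $u$, both complexes are simplices. In the case of $v$, the complex $G(A)=O(T^n)$ is a join of $n$ non-empty sets, so it is $(n-2)$-connected. Since $Y$ is an $(n-2)$-type, the inclusion of the constant maps $Y\to\Map(G(A),Y)$ is then a weak equivalence.

The functor $\Map(-,Y)$ sends unions of subcomplexes to homotopy pullbacks. By induction on the number of faces, $G(A)\subseteq F(A)$ is therefore a $Y$-equivalence for every $A$. The inclusion $G(\Delta^k)\subseteq G(\Delta^k)\cup F(\partial\Delta^k)$ is a pushout of $G(\partial\Delta^k)\subseteq F(\partial\Delta^k)$, so it is a $Y$-equivalence too. By the two-out-of-three property, so is~\eqref{Eq Inclusion}. A trivial fibration is surjective on vertices, which gives the required extensions.
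\end{proof}

\begin{lemma}\label{Lemma Evaluation}
For a Kan $n$-tuple $\R$, the formula $\varepsilon(g)=g(0,1,\dots,n-1)$ defines a natural weak equivalence $\varepsilon\colon LN\R\to\R$.
\end{lemma}
\begin{proof}
If $d_ig=d_ig'$, then $g$ and $g'$ agree on $(n\setminus\{i\})^n$. Since $n\geq2$, this box contains a point $c$ which differs from $(0,1,\dots,n-1)$ only in the $i$-th coordinate. So $\varepsilon(g)$ and $\varepsilon(g')$ are both $R_i$-related to $g(c)=g'(c)$, and $\varepsilon$ is a morphism of tuples.

Let $W$ be the ordinal sum of $n$ copies of $[k]$, with inclusions $\iota_i\colon[k]\to W$. A $k$-simplex of $\sd N\R$ is a $W^n$-grid $g$, and by the definitions
\[
u(g)=g\circ(\iota_0\times\dots\times\iota_0),\qquad (N\varepsilon\circ v)(g)=g\circ(\iota_0\times\dots\times\iota_{n-1}).
\]
For a $k$-simplex $t\colon[k]\to[1]$ of $\Delta^1$, define $h^i_t\colon[k]\to W$ by $h^i_t(a)=\iota_0(a)$ if $t(a)=0$ and $h^i_t(a)=\iota_i(a)$ if $t(a)=1$. These functions are compatible with the simplicial operators, so
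\[
(g,t)\mapsto g\circ(h^0_t\times\dots\times h^{n-1}_t)
\]
is a homotopy from $u$ to $N\varepsilon\circ v$. By Proposition~\ref{Proposition Nerve} and Lemma~\ref{Lemma Subdivision}, both $u$ and $v$ are weak equivalences. Hence so is $N\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem Equivalence}]
By Proposition~\ref{Proposition Nerve} and Lemma~\ref{Lemma Faces}, the two functors take values in the stated categories. The functor $N$ preserves weak equivalences by definition. Lemma~\ref{Lemma Subdivision} joins $NL$ to the identity, which implies that $L$ preserves weak equivalences. Lemma~\ref{Lemma Evaluation} joins $LN$ to the identity, in both (1) and~(2). The final claim is Proposition~\ref{Proposition Automatic}(1).
\end{proof}

We turn to the homotopy groups. For a tuple in $\Set$, a point $x$ and $I\subsetneq n$, let $\R_{I,x}$ be the tuple on the equivalence class $[x]_{M_I}$ given by the restrictions of the $R_j$ with $j\notin I$.

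\begin{proposition}[Deleting a relation]\label{Proposition Fibre}
Let $\R$ be a Kan $n$-tuple in $\Set$, where $n\geq2$, and let $x\in X$. Write $\R^-=(X;R_1,\dots,R_{n-1})$. Then $\R_{\{0\},x}$ is Kan, and there is a natural homotopy fibre sequence
\[
N\R_{\{0\},x}\to N\R^-\to N\R
\]
over the vertex $x$. If $\R$ is almost distributive, then so is $\R_{\{0\},x}$.
\end{proposition}
\begin{proof}
Place a given $I$-corner of $\R_{\{0\},x}$ on the face $a_0=1$ of a cube, and the constant $x$ on the face $a_0=0$. This is an $(I\cup\{0\})$-corner in $\R$. Its completion lies in $[x]_{R_0}$, so $\R_{\{0\},x}$ is Kan.

Let $P_k$ be the set of grids on $([k]\sqcup\{\infty\})\times[k]^{n-1}$. These sets form a simplicial set $P$, where the operators fix $\infty$. Restriction to $[k]^n$ gives a map $P\to N\R$, whose fibre over $x$ is $N\R_{\{0\},x}$. A lifting problem for $\Lambda^k_j$ prescribes compatible grids on $[k]^n$ and on the boxes $(T\sqcup\{\infty\})\times T^{n-1}$, for the maximal faces $T$ of the horn. All these contain $(j,\dots,j)$. By Lemma~\ref{Lemma Extension}, the map is a Kan fibration.

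Restriction to $\{\infty\}\times[k]^{n-1}$ gives a map $q\colon P\to N\R^-$. It has a section $s$, formed by the grids which are independent of the zeroth coordinate. For $t\colon[k]\to[1]$, let $h_t$ be the endofunction of $[k]\sqcup\{\infty\}$ which fixes the $a$ with $t(a)=0$ and sends everything else to $\infty$. Then $(g,t)\mapsto g\circ(h_t\times 1)$ is a homotopy from $1_P$ to $s\circ q$. So $q$ is a homotopy equivalence, and we have the fibre sequence.

Finally, in a distributive lattice of permuting relations which contains $R_0$, we have $R_0\wedge(\theta\circ\theta')=(R_0\wedge\theta)\circ(R_0\wedge\theta')$. So restriction to $[x]_{R_0}$ preserves composites as well as meets on such a lattice. This proves the last claim.
\end{proof}

By iteration, every $\R_{I,x}$ is Kan. In particular, the relations $M_{I\cup\{j\}}$ with $j\notin I$ permute pairwise, so the following makes sense in any exact category.

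\begin{definition}[Distributivity defect]
For a Kan $n$-tuple $\R$ and $\emptyset\neq I\subsetneq n$, put
\[
U_I=M_I\wedge J_{n\setminus I}\qquad\text{and}\qquad V_I=\bigvee_{j\notin I}M_{I\cup\{j\}},
\]
so that $V_I\leq U_I$. The \defn{defect} $\mathcal D_I(\R)$ is the image of $U_I$ in $X\times X/V_I$, viewed as an object over $X$. In $\Set$, its fibre over $x$ is the pointed set $[x]_{U_I}/V_I$. It is \defn{trivial}, meaning that $\mathcal D_I(\R)\to X$ is an isomorphism, if and only if $U_I=V_I$.
\end{definition}

\begin{theorem}[Homotopy groups are defects]\label{Theorem Defects}
Let $\R$ be an almost distributive Kan $n$-tuple in an exact category. For each $\emptyset\neq I\subsetneq n$ there is a natural isomorphism
\[
\pi_{|I|}N\R\cong\mathcal D_I(\R)
\]
of pointed objects over $X$. If $\R$ is distributive, then $N\R$ is a $0$-type.
\end{theorem}
\begin{proof}
We first work in $\Set$, by induction on $n$. For $n=1$ there are no sets $I$, and we know that the nerve is a $0$-type. Let $n\geq2$ and $k=|I|$, and renumber the relations so that $0\in I$. The tuple $\R^-$ is distributive, so $N\R^-$ is a $0$-type by induction. We use the long exact sequence of Proposition~\ref{Proposition Fibre}.

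In degree $1$, the connecting map identifies $\pi_1(N\R,x)$ with the fibre through $x$ of
\[
\pi_0N\R_{\{0\},x}=[x]_{R_0}/V_{\{0\}}\longrightarrow X/J_{n\setminus\{0\}}=\pi_0N\R^-.
\]
This fibre is $[x]_{U_{\{0\}}}/V_{\{0\}}$, which settles the case $k=1$. In higher degrees the connecting maps are isomorphisms
\begin{equation}\label{Eq Shift}
\pi_{l+1}(N\R,x)\cong\pi_l(N\R_{\{0\},x},x)\qquad (l\geq1).
\end{equation}
If $k\geq2$, we apply the induction hypothesis to $\R_{\{0\},x}$ and $I\setminus\{0\}$. It identifies $\pi_{k-1}(N\R_{\{0\},x},x)$ with $[x]_U/V_I$, where
\[
U=M_I\wedge\bigvee_{j\notin I}(R_0\wedge R_j).
\]
Since $k\geq2$, the relation $R_0$ and the $R_j$ with $j\notin I$ form a proper subtuple. So the join on the right equals $R_0\wedge J_{n\setminus I}$, and $U=U_I$. This proves the formula. If $\R$ is distributive, then $U_I=V_I$ for all $I$, and Proposition~\ref{Proposition Nerve} takes care of the degrees $k\geq n$.

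Now let $\X$ be arbitrary. The bijection above is a composite of $k$ connecting maps, each obtained by lifting a simplex and taking a face of the lift. The successive lifts are grids subject to equations, so they form a finite limit. This limit exists in $\X$, and its image in $\pi_kN\R\times_X\mathcal D_I(\R)$ is a relation, natural in $\R$. Every regular functor to $\Set$ sends this relation to the graph of a pointed bijection. By Subsection~\ref{Subsection Sets}, it is the graph of an isomorphism of pointed objects.
\end{proof}

In particular, up to isomorphism the defect $\mathcal D_I(\R)$ depends only on the size of~$I$. It carries a group structure, which is abelian when $|I|\geq2$, even if $X$ is just a set. We also obtain a homotopical form of the $3^n$-Lemma.

\begin{corollary}
A tuple in an exact Mal'tsev category generates a $3^n$-diagram if and only if the nerve of each of its subtuples, including itself, is a $0$-type.
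\end{corollary}
\begin{proof}
By Subsection~\ref{Subsection Distributive}, the first condition is distributivity, which implies the second by Theorem~\ref{Theorem Defects}. For the converse we may assume, by induction, that the tuple is almost distributive. Then~\eqref{Eq Jonsson} holds when $I\cup H\neq n$. When $I\cup H=n$ it reads $U_I=V_I$, which holds by Theorem~\ref{Theorem Defects}.
\end{proof}

With one more relation, the completion condition can be traded for an equation in every exact category.

\begin{corollary}
Let $\X$ be an exact category and $n\geq3$. The functors $N$ and $L$ form an equivalence of homotopy theories between the almost distributive $n$-tuples which satisfy~\eqref{Eq Top} and the $(n-3)$-types in $\X$.
\end{corollary}
\begin{proof}
By Proposition~\ref{Proposition Automatic}(3) these tuples are Kan. For an almost distributive Kan tuple, \eqref{Eq Top} says that $U_I=V_I$ for $I=\{0,\dots,n-3\}$. By Theorem~\ref{Theorem Defects}, this means that $\pi_{n-2}$ is trivial. Now restrict the equivalence of Theorem~\ref{Theorem Equivalence}.
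\end{proof}

\section{The classification of nets}\label{Section Nets}
In the category of sets, each weak equivalence class of Kan tuples has a distinguished member, unique up to isomorphism, which we characterise by inequalities between meets and joins. We assume that $n\geq2$.

\begin{definition}[$n$-Net]
An \defn{$n$-net} is an almost distributive Kan $n$-tuple such that
\[
M_I\leq J_{n\setminus I}\qquad\text{for all $\emptyset\neq I\subseteq n$.}
\]
\end{definition}

In a net we have $U_I=M_I$. The inequalities for $|I|\geq n-1$ say that any $n-1$ of the relations meet in $\Delta_X$. Thus a $2$-net is just an object. A $3$-net in $\Set$ is a disjoint union of classical $3$-nets which satisfy the Reidemeister condition.

\begin{proposition}[Rigidity]\label{Proposition Rigidity}
In an exact category, every weak equivalence $f\colon\R\to\R'$ between $n$-nets is an isomorphism.
\end{proposition}
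\begin{proof}
We work in $\Set$. By downward induction on $|I|$ we prove that
\[
f_{I,x}\colon[x]_{M_I}\to[f(x)]_{M'_I}
\]
is bijective for all $I\subseteq n$ and $x\in X$. This suffices. The case $I=\emptyset$ says that $f$ is bijective (if $X$ is empty, then so is $X'$), and the case $I=\{i\}$ then says that $f$ reflects $R_i$.

If $|I|\geq n-1$, then both classes are singletons. So let $|I|\leq n-2$, and view $f_{I,x}$ as a morphism of Kan tuples $\R_{I,x}\to\R'_{I,f(x)}$.

We claim that $Nf_{I,x}$ is bijective on $\pi_0$ and on all fundamental groups. For $I=\emptyset$ this holds by assumption. Otherwise, since $U_I=M_I$, Theorem~\ref{Theorem Defects} gives a natural bijection
\[
\pi_0N\R_{I,x}=[x]_{M_I}/V_I\cong\pi_{|I|}(N\R,x).
\]
For $y\in[x]_{M_I}$ we have $\R_{I,y}=\R_{I,x}$, and iterating~\eqref{Eq Shift} gives a natural isomorphism $\pi_1(N\R_{I,x},y)\cong\pi_{|I|+1}(N\R,y)$. The same holds for $\R'$, so the claim follows because $f$ is a weak equivalence.

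Next, let $g'$ be an $S$-grid in $\R'_{I,f(x)}$, let $o\in S$, and let $y\in[x]_{M_I}$ satisfy $f(y)=g'(o)$. We show that there is a unique grid $g$ in $\R_{I,x}$ with $f\circ g=g'$ and $g(o)=y$. In the notation of Lemma~\ref{Lemma Extension}, we construct $g(a)$ for $a\neq o$ by induction on the size of $H=\{j\notin I\mid a_j\neq o_j\}$. The values already constructed form an $H$-corner in $\R_{I,x}$. Choose a completion $z$. The set of all its completions is then the class $[z]_{M_{I\cup H}}$. Both $f(z)$ and $g'(a)$ complete the image of this corner, so $g'(a)\in[f(z)]_{M'_{I\cup H}}$. Since $H\neq\emptyset$, the map $f_{I\cup H,z}$ is bijective by the downward induction. Hence exactly one completion is mapped to $g'(a)$, and it is $g(a)$.

Thus $Nf_{I,x}$ is a covering map: a simplex lifts uniquely once a lift of one of its vertices is chosen. In particular, it is a Kan fibration with discrete fibres. Being bijective on $\pi_0$ and on fundamental groups, it has singleton fibres. So it is bijective on vertices, which completes the induction.
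\end{proof}

Recall that a Kan complex is \defn{minimal} when any two simplices which have the same boundary and are homotopic relative to it are equal. For vertices this means that each component contains exactly one. Every Kan complex has a minimal subcomplex as a deformation retract, which may be chosen to contain a given vertex, and homotopy equivalent minimal complexes are isomorphic~\cite[\S9]{May}.

\begin{lemma}\label{Lemma Minimal}
If $Y$ is a minimal Kan complex and an $(n-2)$-type, then $LY$ is an $n$-net.
\end{lemma}
\begin{proof}
In view of Lemma~\ref{Lemma Faces}, only the inequalities need to be checked. Let $I\neq\emptyset$ and $y\,M_I\,y'$. Then $y$ and $y'$ agree on the union $A$ of the faces of $\Delta^{n-1}$ opposite to the vertices in $I$. They are homotopic relative to $A$. When $I\neq n$ this is because $A$ is a cone, with any vertex outside $I$ as apex. When $I=n$ it is because $A=\partial\Delta^{n-1}$ and $\pi_{n-1}Y$ is trivial.

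Now $A\cap\Delta(I)=\partial\Delta(I)$. So the restrictions of $y$ and $y'$ to $\Delta(I)$ are homotopic relative to the boundary, and by minimality they are equal. By Lemma~\ref{Lemma Faces}(2), this means that $y\,J_{n\setminus I}\,y'$.
\end{proof}

\begin{theorem}[Classification, I]\label{Theorem Nets}
For $n\geq2$, the nerve induces a bijection from the isomorphism classes of $n$-nets in $\Set$ to the homotopy equivalence classes of $(n-2)$-types. Every $n$-net is isomorphic to $LY$ for a minimal $(n-2)$-type $Y$, which is unique up to isomorphism.
\end{theorem}
\begin{proof}
Let $\R$ be an $n$-net, and choose a minimal deformation retract $Y\subseteq N\R$. By Theorem~\ref{Theorem Equivalence} and Lemma~\ref{Lemma Evaluation}, the composite
\[
\xymatrix{LY\ar[r] & LN\R\ar[r]^-{\varepsilon} & \R}
\]
is a weak equivalence. Its domain is a net by Lemma~\ref{Lemma Minimal}, so it is an isomorphism by Proposition~\ref{Proposition Rigidity}. If two nets have homotopy equivalent nerves, then the corresponding minimal complexes are isomorphic, and hence so are the nets.

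Conversely, each $(n-2)$-type is homotopy equivalent to a minimal one $Y$. Then $LY$ is a net, and $NLY\simeq Y$ by Lemma~\ref{Lemma Subdivision}. This proves surjectivity, as well as the uniqueness of $Y$.
\end{proof}

The form announced in the overview involves no completion condition.

\begin{theorem}[Classification, II]\label{Theorem Frames}
For $m\geq0$, the nerve induces a bijection from the isomorphism classes of $(m+3)$-tuples in $\Set$ satisfying {\rm (F1)}, {\rm (F2)} and {\rm (F3)} to the homotopy equivalence classes of $m$-types. The components of the $m$-type are the classes of $R_0\vee\dots\vee R_{m+2}$, and
\[
\pi_k(N\R,x)\cong[x]_{M_I}\Big/\bigvee_{j\notin I}M_{I\cup\{j\}}\qquad\text{whenever $1\leq|I|=k\leq m$.}
\]
The set $X$ is finite if and only if $\pi_0$ and all homotopy groups are finite.
\end{theorem}
\begin{proof}
Put $n=m+3$. Condition (F1) says that the tuple is almost distributive. By (F2), both sides of~\eqref{Eq Top} equal $\Delta_X$, so the tuple is Kan by Proposition~\ref{Proposition Automatic}(3). The inequality $M_I\leq J_{n\setminus I}$ is (F3) for $|I|\leq m$, and follows from (F2) for larger $I$. So the tuples in question are exactly the $n$-nets in which $M_I=\Delta_X$ whenever $|I|=n-2$.

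For such an $I$, any $n$-net has $U_I=M_I$ and $V_I=\Delta_X$. Hence $\pi_{n-2}(N\R,x)\cong[x]_{M_I}$ by Theorem~\ref{Theorem Defects}, and a net satisfies (F2) if and only if its nerve is an $m$-type. The bijection is thus a restriction of the one in Theorem~\ref{Theorem Nets}. The formulae come from Proposition~\ref{Proposition Nerve} and Theorem~\ref{Theorem Defects}.

If $X$ is finite, then $N\R$ is finite in each degree. Conversely, in a minimal complex the $k$-simplices with a given boundary are at most as numerous as the elements of a $k$-th homotopy group. So if $\pi_0$ and the homotopy groups are finite, then the minimal complex $Y$ is finite in each degree, and so is $X\cong Y_{n-1}$.
\end{proof}

\begin{example}
For $n=3$, the connected case of Theorem~\ref{Theorem Nets} is the theorem of Reidemeister recalled in Subsection~\ref{Subsection Three}. In the connected case of Theorem~\ref{Theorem Frames} with $m=1$, each of the four quotients $X/R_i$ is a classical $3$-net. They define four quasigroups tied by the generalised associativity equation, and the conclusion that $X\cong G^3$ for a group $G$ corresponds to the theorem of~\cite{ABH}.

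For $m=2$ we find that connected $5$-tuples satisfying (F1)--(F3) are classified by isomorphism classes of triples $(G,A,\kappa)$, where $G$ is a group, $A$ is a $G$-module and $\kappa\in H^3(G,A)$.
\end{example}

\begin{remark}
Nets in $\Set$ have symmetries which are not visible in their axioms. Renumbering the relations does not change the nerve, so it yields an isomorphic net. Furthermore, the automorphisms of a connected net act transitively on its points. Indeed, in the proof of Theorem~\ref{Theorem Nets} we may take any $x\in X$ as the unique vertex of $Y$. The isomorphism $LY\cong\R$ then sends the constant simplex to $x$.
\end{remark}

\section{Normal subobjects in semi-abelian categories}\label{Section Semiabelian}
When $\X$ is semi-abelian, equivalence relations on $X$ correspond to normal subobjects, by an isomorphism of lattices~\cite{BB}. So we may write a tuple as $(X;K_0,\dots,K_{n-1})$. We put $D_0=X/(K_0\vee\dots\vee K_{n-1})$ and
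\[
D_k=\frac{K_0\wedge\dots\wedge K_{k-1}\wedge (K_k\vee\dots\vee K_{n-1})}{\bigvee_{j\geq k}(K_0\wedge\dots\wedge K_{k-1}\wedge K_j)}\qquad\text{for $1\leq k\leq n-2$.}
\]
For $k\geq1$, we write $\pi_k(Y,0)$ for the kernel of $\pi_kY\to Y_0$.

\begin{theorem}[Normal subobjects model homotopy types]\label{Theorem Semiabelian}
Let $\X$ be a semi-abelian category and $n\geq2$. The following have equivalent homotopy theories:
\begin{enumerate}
\item the $(n-2)$-types in $\X$;
\item the objects of $\X$ with $n$ normal subobjects;
\item the objects of $\X$ with $n$ normal subobjects, any $n-1$ of which generate a distributive lattice.
\end{enumerate}
In {\rm (3)} we have $\pi_0N\R\cong D_0$ and $\pi_k(N\R,0)\cong D_k$ for $1\leq k\leq n-2$. A morphism in {\rm (3)} is a weak equivalence if and only if it induces isomorphisms on $D_0$, \dots, $D_{n-2}$.
\end{theorem}
\begin{proof}
A semi-abelian category is exact Mal'tsev, so the equivalences are those of Theorem~\ref{Theorem Equivalence}. Let $I=\{0,\dots,k-1\}$. Since images are stable under pullback, the kernel of $\mathcal D_I(\R)\to X$ is the image in $X/V_I$ of the normal subobject corresponding to $U_I$. This is $D_k$, so the formula follows from Theorem~\ref{Theorem Defects}. Finally, $\pi_kY\to Y_0\times_{Y'_0}\pi_kY'$ is a morphism of split epimorphisms over $Y_0$. By the Split Short Five Lemma, it is invertible if and only if its restriction to the kernels is.
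\end{proof}

Kan's classifying space functor $\overline W$ identifies the homotopy theory of simplicial groups with that of pointed connected spaces, and raises the degrees of homotopy groups by one~\cite[Chapter~V]{GJ}. Taking $n=m+1$ we find:

\begin{corollary}\label{Corollary Groups}
For $m\geq1$, the functor $\overline WN$ induces an equivalence between the homotopy theory of groups with $m+1$ normal subgroups and that of pointed connected homotopy $m$-types. If any $m$ of the subgroups generate a distributive lattice, then the homotopy groups $\pi_1$, \dots, $\pi_m$ of the associated space are $D_0$, \dots, $D_{m-1}$.\hfill\qed
\end{corollary}

Let $G$ be a group, $A$ a $G$-module and $n\geq3$. Consider the almost distributive $n$-tuples of normal subgroups such that $D_k$ is trivial for $0<k<n-2$, equipped with isomorphisms $D_0\cong G$ and $D_{n-2}\cong A$ under which conjugation induces the given action. With the morphisms which induce the identity on $G$ and on $A$, they form a category $\mathcal E^n(G,A)$.

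\begin{corollary}\label{Corollary Cohomology}
The connected components of $\mathcal E^n(G,A)$ are in bijection with $H^n(G,A)$. In particular, $H^3(G,A)$ classifies the groups $X$ with three arbitrary normal subgroups, together with identifications of $X/K_0K_1K_2$ with $G$ and of the module~\eqref{Eq Three} with $A$.
\end{corollary}
\begin{proof}
Conjugation by $x\in X$ is an automorphism of the tuple, and on the nerve it induces conjugation by the vertex $x$. By naturality, the isomorphism $\pi_{n-2}(N\R,0)\cong D_{n-2}$ is therefore equivariant. So $N$ maps $\mathcal E^n(G,A)$ to the category of simplicial groups with identifications $\pi_0\cong G$ and $\pi_{n-2}\cong A$, and no other homotopy.

The functor $L$ goes back, if we transport the identifications along $u$ and $v$. The morphism $\varepsilon$ respects them, because the homotopy in Lemma~\ref{Lemma Evaluation} fixes the unit element. Hence the two categories have the same components. Through $\overline W$, these are the pointed connected homotopy types with identifications $\pi_1\cong G$ and $\pi_{n-1}\cong A$, and no other homotopy. They are classified by their Postnikov invariant in $H^n(G,A)$; see~\cite[Chapter~VI]{GJ}. For the last claim, note that any two normal subgroups generate a distributive lattice.
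\end{proof}

\begin{example}
Let $X=\langle y_0,\dots,y_{n-1}\mid y_0\cdots y_{n-1}=1\rangle$ be the fundamental group of a sphere with $n$ punctures, and let $K_i$ be the normal closure of $y_i$. In Wu's coordinates~\cite{Wu}, this tuple is $LY$ for Milnor's simplicial group $Y=F[S^1]$, which models $\Omega S^2$. Now $LY=L(\cosk_{n-1}Y)$, and $\cosk_{n-1}Y$ is the Postnikov section of $Y$ in degree $n-2$. So the tuple represents the $(n-1)$-type of the sphere, and $D_k\cong\pi_{k+1}(S^2)$ for $1\leq k\leq n-2$.
\end{example}

\begin{example}
Commutative algebras over a field $\Bbbk$ form a Mal'tsev variety whose congruences are the ideals. By Theorem~\ref{Theorem Equivalence}, an $m$-truncated derived affine scheme may be presented as an ordinary affine scheme with $m+2$ closed subschemes. For instance, the bar construction computing $\Bbbk\otimes^{\mathrm L}_{\Bbbk[t]}\Bbbk$ is a $1$-type, and its tuple of faces for $n=3$ is
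\[
(\Bbbk[x,y];(x),(x-y),(y)).
\]
So three concurrent lines in the plane present the derived self-intersection of a point on a line. Their defect $(x)/(x^2,xy)\cong\Bbbk$ is $\mathrm{Tor}_1^{\Bbbk[t]}(\Bbbk,\Bbbk)$.
\end{example}

\section{Final remarks}\label{Section Final}

\subsection{The number of relations}
By Proposition~\ref{Proposition Nerve}, a Kan tuple whose nerve has non-trivial $\pi_m$, for some $m\geq1$, has at least $m+2$ members. So for this nerve, the number of relations in Theorem~\ref{Theorem Equivalence} is the least possible. With that number, the Kan condition cannot be dropped from Theorem~\ref{Theorem Nets}: the triple of a non-associative loop satisfies all the other axioms of a $3$-net, but does not come from a group.

\subsection{Nets in other categories}
Proposition~\ref{Proposition Rigidity} holds in every exact category. The classification in Theorem~\ref{Theorem Nets}, however, depends on minimal complexes, whose construction uses the axiom of choice. We make no claim about which homotopy types in a topos or in a variety are represented by internal nets.

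\subsection{Commutators}
For a group with $n$ normal subgroups, Corollary~\ref{Corollary Groups} describes homotopy groups up to degree $n-1$ using only meets and joins. The formulae of Ellis and Mikhailov~\cite{EM} in degrees $n$ and $n+1$ involve commutators and tensor products. We expect $\overline WN\R$ to be the Postnikov section in degree $n-1$ of their colimit, but have not proved this. It would locate the degree at which the lattice operations cease to suffice and commutator theory takes over.

\end{document}
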